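# Cancellations among flavor-changing $tqZ$ couplings: Exact inequalities and improved constraints

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The decay $t\to qZ$ ($q=u,c$) restricts the four complex $tqZ$ couplings only loosely, because their vector and tensor amplitudes can cancel. We prove that, at tree level, this interference has the opposite sign in $gq\to tZ$ at every point of phase space, and we bound its size. For spin-independent event selections, a tensor-only limit from a mixture of production and decay then implies closed-form limits on all eight real parameters, for any parton densities and kinematic cuts. Applied to ATLAS Run-2 data, these limits tighten all the current constraints of Hioki, Ohkuma and Uejima at equal top-quark width. With an estimated decay share of the signal, the gain for the tensor $tuZ$ couplings is a factor of 2.3 to 3.3. We also extend the recent CMS fit to independent complex couplings, and show that separate production and decay limits would remove the cancellation altogether.

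## 1. Introduction

The Large Hadron Collider (LHC) has found no sign of a flavor-changing neutral current of the top quark. The standard model predicts ${\rm Br}(t\to qZ)$ of order $10^{-14}$ or less [1], so the present searches are tests of new physics alone. To use them without choosing a model, all the $tqZ$ couplings must be allowed to act together.

Hioki, Ohkuma and Uejima [2] did this by scanning four complex couplings against the limit on ${\rm Br}(t\to qZ)$. They found that cancellations enlarge the allowed ranges considerably, and later studied the resulting correlations [3]. Two more sensitive searches have appeared since, and neither covers that parameter space:

(1) ATLAS [4] combined $t\to qZ$ with $gq\to tZ$, keeping one tensor coupling at a time. The result is quoted as a branching fraction, but it cannot be inserted into the analysis of [2], because production depends on a different combination of couplings.

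(2) CMS [5] fitted 24 Wilson coefficients simultaneously. There is one real parameter per coefficient, and the two chiral tensor couplings are set equal.

On the theoretical side, analytic $gq\to tZ$ cross sections were given by Ferreira, Guedes and Santos [6]. Durieux, Maltoni and Zhang [7] combined production and decay, with interferences, in a numerical global fit at next-to-leading order. Loop effects give indirect bounds [8, 9], which can be stronger for some couplings but depend on the other operators present. We consider direct bounds only.

In this letter we show that couplings which cancel in the decay must add in production, at every energy and angle. To our knowledge, neither this statement nor the inequalities drawn from it have appeared before. Since they hold point by point, they can be applied without simulating a search.

Section 2 contains the amplitudes and the sign theorem. Section 3 derives and evaluates the constraints, and discusses the CMS fit and future prospects. Section 4 summarizes the results and their limitations.

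## 2. Framework

### 2.1. Lagrangian and decay width

The dimension-6 operators give the interaction [2, 10]

$$
{\cal L}_{tqZ}=-\frac{g}{2\cos\theta_W}\Big[\bar\psi_q\gamma^\mu(f_1^LP_L+f_1^RP_R)\psi_tZ_\mu+\bar\psi_q\frac{\sigma^{\mu\nu}}{M_Z}(f_2^LP_L+f_2^RP_R)\psi_t\,\partial_\mu Z_\nu\Big]+{\rm h.c.}\tag{1}
$$

As in [2], we work at tree level with $m_q=0$, $m\equiv m_t=172.5$ GeV and $M\equiv M_Z=91.2$ GeV. We write $x=m/M$.

A left-handed light quark couples through $(a,b)=(f_1^L,f_2^R)$, and a right-handed one through $(a,b)=(f_1^R,f_2^L)$. The two pairs do not interfere and are related by parity, so it is enough to compute with the first. We define

$$
F_i^2=|f_i^L|^2+|f_i^R|^2,\qquad C={\rm Re}\,(f_1^Lf_2^{R*}+f_1^Rf_2^{L*}),\qquad |C|\le F_1F_2 .\tag{2}
$$

A bound on $F_i$ restricts the real and imaginary parts of $f_i^L$ and $f_i^R$ together. Antiquark processes involve the conjugate couplings, which have the same $F_1$, $F_2$ and $C$.

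Apart from an overall factor, the vertex for a $Z$ of momentum $k$ and polarization $e$ is $P_RG_\pm$, where $G_\pm=\not\!e\,(a\pm b\not\!k/M)$. The upper sign is for an outgoing $Z$ and the lower sign for an incoming one. In the $Z$ rest frame $\not\!k/M=\gamma^0$. In the chiral representation, any spinor $\psi=(\psi_L,\psi_R)$ therefore satisfies

$$
\bar u_qP_RG_\pm\psi=\xi^\dagger\,\vec e\cdot\vec\sigma\,(a\psi_L\pm b\psi_R),\tag{3}
$$

where $\xi$ is the left-handed light-quark spinor.

Let the top and light-quark momenta $p$ and $p'$ have the common transverse part $(P,0)$. Put $n=p^0-p^3$ and $n'=p'^0-p'^3$. We use light-front spinors [11]:

$$
\xi=\frac{(n',-P)}{\sqrt{n'}},\qquad
u_L^{(1)}=\frac{(n,-P)}{\sqrt n},\quad u_R^{(1)}=\frac{(m,0)}{\sqrt n},\qquad
u_L^{(2)}=\frac{(0,m)}{\sqrt n},\quad u_R^{(2)}=\frac{(P,n)}{\sqrt n}.\tag{4}
$$

For the decay we may take $P=0$, $n=m^2/M$ and $n'=n-M$. The spin sum is then $(m^2-M^2)D$, with

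$$
D=|xa+b|^2+2|a+xb|^2 .\tag{5}
$$

Adding the two chiralities gives the known width in the form

$$
\Gamma_{tqZ}=\Gamma_0S_D,\qquad S_D=v_DF_1^2+2c_DC+F_2^2,\tag{6}
$$

where

$$
v_D=\frac{x^2+2}{2x^2+1}=0.6839,\qquad c_D=\frac{3x}{2x^2+1}=0.6958,
$$

$$
\Gamma_0=\frac{G_F(m^2-M^2)^2(2m^2+M^2)}{16\sqrt2\,\pi m^3}=0.9966\ {\rm GeV}.
$$

The strength of the cancellation is measured by $\rho_D^2\equiv c_D^2/v_D=0.7079$. Completing the square gives

$$
F_2^2\le\frac{S_D}{1-\rho_D^2},\qquad v_DF_1^2\le\frac{S_D}{1-\rho_D^2}.\tag{7}
$$

Each equality can be reached with $C=-F_1F_2$. Equation (7) thus solves the problem scanned in [2]: the cancellation weakens each single-coupling limit by a factor of 1.85.

### 2.2. Production amplitudes

At tree level, $gq\to tZ$ has the same squared amplitudes as the reverse process $t(p)+Z(k)\to q(p')+g(l)$. Omitting the common coupling and color factor, the two diagrams for the latter give

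$$
{\cal M}=\bar u_qP_R\left[\Big(\frac{p'\!\cdot\epsilon}{p'\!\cdot l}-\frac{p\cdot\epsilon}{p\cdot l}\Big)G_-+\frac{\not\!\epsilon\not\!l\,G_-}{2p'\!\cdot l}-\frac{G_-\not\!\epsilon\not\!l}{2p\cdot l}\right]u .\tag{8}
$$

We take $l=\omega(1,0,0,1)$ in the $Z$ rest frame. The physical region is then $n>0$, $P\ge0$. Momentum conservation gives

$$
n'=n+M,\qquad 2\omega nn'=MP^2+n'w\equiv N,\qquad w\equiv m^2+Mn .
$$

We introduce three non-negative quantities,

$$
j=MP/N,\qquad y=jP,\qquad h=1-y=n'w/N .
$$

The gluon polarizations are $\epsilon_\pm=(0,1,\pm i,0)/\sqrt2$. For both, the round bracket in Eq. (8) equals $\sqrt2\,j$. With $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, we also have

$$
\not\!\epsilon_+\!\not\!l=2\sqrt2\,\omega\,{\rm diag}(0,\sigma_+),\qquad \not\!\epsilon_-\!\not\!l=-2\sqrt2\,\omega\,{\rm diag}(\sigma_-,0).
$$

Equation (3) now yields

$$
\begin{aligned}
{\cal M}_-/\sqrt2&=\xi^\dagger\,\vec e\cdot\vec\sigma\,\big[\,j(au_L-bu_R)+a\,\sigma_-u_L/n\,\big],\\
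{\cal M}_+/\sqrt2&=\xi^\dagger(j+\sigma_+/n')\,\vec e\cdot\vec\sigma\,(au_L-bu_R)+b\,\xi^\dagger\,\vec e\cdot\vec\sigma\,\sigma_+u_R/n .
\end{aligned}\tag{9}
$$

Inserting the spinors (4) gives Table 1, in which

$$
X_1=na-mb,\qquad X_2=ma-nb,\qquad X_3=ma-(n+n')b,
$$

$$
X_4=jn'X_1+hPa=\frac{jn'}{M}\big[(m^2+2Mn)a-Mmb\big].
$$

**Table 1.** The twelve amplitudes, multiplied by $\sqrt{nn'/2}$.

| Gluon | Top | $\vec e\cdot\vec\sigma=\sigma_3$ | $\vec e\cdot\vec\sigma=\sqrt2\sigma_+$ | $\vec e\cdot\vec\sigma=\sqrt2\sigma_-$ |
|:-:|:-:|:-:|:-:|:-:|
| $-$ | 1 | $X_4$ | $\sqrt2\,hn'a$ | $-\sqrt2\,yX_1$ |
| $-$ | 2 | $yX_3$ | $\sqrt2\,jn'X_2$ | $\sqrt2\,yPb$ |
| $+$ | 1 | $X_4$ | $-\sqrt2\,yn'a$ | $\sqrt2\,hX_1$ |
| $+$ | 2 | $-hX_3$ | $\sqrt2\,jn'X_2$ | $-\sqrt2\,(1+h)Pb$ |

Since $h^2+y^2=1-2hy$, the squared entries add up to $Q+R+4P^2|b|^2$, where

$$
\begin{aligned}
Q&\equiv2n'^2|a|^2+2|X_1|^2+|X_3|^2\\
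&=M^2D+4nn'(|a|^2+|b|^2)-8mn'\,{\rm Re}(ab^*),\\[2pt]
R&\equiv2|X_4|^2+4j^2n'^2|X_2|^2-2hyQ+4h^2P^2|b|^2\\
&=2j^2nn'(m^2-M^2)D .
\end{aligned}
$$

The last equality follows, coefficient by coefficient, from $hy=j^2n'w/M$, $hP=jn'w/M$ and $n'm^2-Mw=n(m^2-M^2)$. The eikonal factor $j^2$ multiplies the decay expression $D$, as the soft-gluon theorem requires.

Adding the other chirality, we obtain

$$
\sum|{\cal M}|^2=VF_1^2-2IC+TF_2^2,\tag{10}
$$

with

$$
\begin{aligned}
V&=(x^2+2)K+8, & I&=\frac{8m}{n}-3xK,\\
T&=(2x^2+1)K+8+\frac{8P^2}{nn'},\quad & K&=4(m^2-M^2)j^2+\frac{2M^2}{nn'} .
\end{aligned}\tag{11}
$$

### 2.3. Sign and size of the interference

**Theorem 1.** *At every physical point of $gq\to tZ$,*

$$
0<I\le\rho_P\sqrt{VT},\qquad \rho_P\equiv\frac{2x}{1+\sqrt{1+4\kappa}}=0.6425,\qquad \kappa\equiv x\sqrt{2x^2+2}.\tag{12}
$$

*Proof.* Up to an overall sign, every entry of Table 1 has the form $\lambda a-\mu b$ with $\lambda,\mu\ge0$. It contributes $-2\lambda\mu\,{\rm Re}(ab^*)$ to the sum of squares. For the entry $\sqrt2\,hX_1$ we have $\lambda\mu>0$. Hence $I>0$.

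At fixed $n$, $K$ is smallest at $P=0$. By Eq. (11), $V$ and $T$ are smallest and $I$ is largest there. With $\zeta=(n+n')/M$, this gives

$$
\frac{I}{\sqrt{VT}}\le\frac{x(2\zeta-1)}{\sqrt{(\zeta^2+x^2+1)(\zeta^2+2x^2)}}\le\frac{x(2\zeta-1)}{\zeta^2+\kappa}.
$$

The second step is the Cauchy–Schwarz inequality. The last expression is largest at $\zeta^2-\zeta=\kappa$, where it equals $\rho_P$. ∎

Thus $C$ enters Eqs. (6) and (10) with opposite signs. The constant $\rho_P$ is within 1% of the best possible, since $I/\sqrt{VT}=0.6386$ at $P=0$, $\zeta=3$. The sign statement holds for each entry of Table 1, so it also survives unequal weighting of those spin states.

## 3. Analyses

### 3.1. From one coupling to four

To connect the rates with a search, we make two assumptions.

* **(A)** The signals follow from Eq. (1) at tree level, with narrow $t$ and $Z$. The probability that an event enters a bin may depend arbitrarily on the momenta of the top quarks, the $Z$ and the light quark, but not on their spins.
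* **(B)** The reported limit is an upper bound on a sum of bin yields with fixed non-negative weights.

Assumption (A) is also implicit in [2], where one branching-fraction limit is used for all couplings. We relax it in section 3.2.

Assumption (B) holds for a counting experiment. It also holds for a Gaussian fit with independent bins, where each weight is the benchmark signal divided by the variance. For a profile-likelihood fit it is an approximation.

Top quarks from leading-order QCD pair production are unpolarized, so by (A) the weighted decay yield is proportional to $S_D$. The production yield is the integral of Eq. (10) against a non-negative measure, which contains the parton densities, cuts and weights. It is therefore proportional to

$$
S_P=v_PF_1^2-2c_PC+F_2^2,\qquad 0\le c_P\le\rho_P\sqrt{v_P},\tag{13}
$$

where $v_P=\int V/\int T$ and $c_P=\int I/\int T$. The inequalities follow from Theorem 1 and $\int\sqrt{VT}\le(\int V\int T)^{1/2}$.

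Suppose that a search excludes a single tensor coupling above $b_0$. Let $\phi$ be the share of decays in its weighted signal, computed with the standard-model total width. If the true width is $\Gamma^t=\eta\,\Gamma^t_{\rm SM}$, the search requires

$$
\alpha S_D+\beta S_P\le b_0^2,\qquad \alpha=\phi/\eta,\qquad\beta=1-\phi .\tag{14}
$$

Here we keep ${\rm Br}(t\to bW)\simeq1$, as the experiments do.

**Theorem 2.** *For arbitrary complex couplings, and for any $v_P$ and $c_P$ obeying Eq. (13), Eq. (14) implies*

$$
F_2^2\le\frac{b_0^2}{\alpha+\beta-\max(\alpha\rho_D^2,\ \beta\rho_P^2)}\tag{15}
$$

*and, if $\alpha>0$,*

$$
v_DF_1^2\le b_0^2\left[\frac1\alpha+\frac{\rho_D^2}{\alpha+\beta-\alpha\rho_D^2}\right].\tag{16}
$$

*Without further information on the selection, Eq. (16) is optimal, and so is Eq. (15) when $\alpha\rho_D^2\ge\beta\rho_P^2$.*

*Proof.* Put $v=\alpha v_D+\beta v_P$ and $c=\alpha c_D-\beta c_P$. The left side of Eq. (14) is at least $vF_1^2-2|c|F_1F_2+(\alpha+\beta)F_2^2$. Completing the square in each variable gives

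$$
\Big(\alpha+\beta-\frac{c^2}{v}\Big)F_2^2\le b_0^2,\qquad\Big(v-\frac{c^2}{\alpha+\beta}\Big)F_1^2\le b_0^2 .\tag{17}
$$

If $c\ge0$, then $c\le\alpha c_D$ and $v\ge\alpha v_D$, so $c^2/v\le\alpha\rho_D^2$. If $c<0$, then $|c|\le\beta c_P$ and $v\ge\beta v_P$, so $c^2/v\le\beta\rho_P^2$. This proves Eq. (15).

Since $c_Dc_P\ge0$, we have $c^2\le\alpha^2c_D^2+\beta^2c_P^2$. Also $\beta^2c_P^2/(\alpha+\beta)\le\beta v_P$. Therefore

$$
v-\frac{c^2}{\alpha+\beta}\ge\alpha v_D\Big(1-\frac{\alpha\rho_D^2}{\alpha+\beta}\Big),
$$

which gives Eq. (16).

Each bound in Eq. (17) is reached by suitable couplings. For a selection at fixed $n$ with $P\to\infty$, $T$ diverges while $V$ and $I$ stay bounded. Then $v_P,c_P\to0$, and the bounds claimed to be optimal are approached. ∎

Theorem 1 is essential here. Positivity of the production rate alone would give only $F_2^2\le b_0^2/[\alpha(1-\rho_D^2)]$, the same as discarding all production events.

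We can also eliminate $\phi$. Let $\eta\ge1$, and suppose that a decay-only search gives $S_D\le\eta b_1^2$ with $b_1\ge b_0$.

**Corollary.** *For every $\phi\in[0,1]$,*

$$
F_2\le B\equiv\frac{\sqrt\eta\,b_0}{\sqrt{1-\rho_D^2}},\qquad
\sqrt{v_D}\,F_1\le\max\{B,\ H(b_0)\},\tag{18}
$$

*where $H(F)=\rho_DF+\sqrt{\eta b_1^2-(1-\rho_D^2)F^2}$.*

*Proof.* The first bound follows from Eq. (15), because $\rho_P<\rho_D$ and $\alpha+\beta\ge1/\eta$.

For the second, Eq. (14) requires $S_D\le\eta b_0^2$ or $S_P\le b_0^2$. In the former case, Eq. (7) gives $\sqrt{v_D}F_1\le B$. In the latter case there are two possibilities:

* If $C\ge0$, the decay-only limit gives $\sqrt{v_D}F_1\le H(0)$.
* If $C<0$, then $F_2^2\le S_P\le b_0^2$. The inequality $S_D\ge(\sqrt{v_D}F_1-\rho_DF_2)^2+(1-\rho_D^2)F_2^2$ gives $\sqrt{v_D}F_1\le H(F_2)$.

The function $H$ increases while $(1-\rho_D^2)F^2\le\rho_D^2\eta b_1^2$. This range includes $[0,b_0]$, so both possibilities give at most $H(b_0)$. ∎

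### 3.2. Current constraints

Our inputs are the following, with all limits at 95% confidence level.

* **Run-2 tensor limits [4].** For left-handed (right-handed) couplings, ${\rm Br}(t\to uZ)<6.2\,(6.6)\times10^{-5}$ and ${\rm Br}(t\to cZ)<13\,(12)\times10^{-5}$. We take the weaker of each pair.
* **Decay-only limits [12].** ${\rm Br}(t\to uZ)<1.7\times10^{-4}$ and ${\rm Br}(t\to cZ)<2.4\times10^{-4}$.
* **Total width.** We use $\Gamma^t_{\rm SM}=1.322$ GeV [13], and also the upper value 3.5 GeV adopted in [2]. A bound for one width holds for all smaller widths.

From $b^2={\rm Br}\times\Gamma^t_{\rm SM}/\Gamma_0$ we find

$$
(b_0,b_1)=(0.936,\ 1.502)\times10^{-2}\ \ (tuZ),\qquad (1.313,\ 1.784)\times10^{-2}\ \ (tcZ).
$$

Equation (18) needs nothing else. Equations (15) and (16) need a range for $\phi$, which we estimate as follows.

For $tcZ$, ATLAS reports that the limit is dominated by decays, so we take $\phi\ge0.5$.

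For $tuZ$, let $\vec s_D$ and $\vec s_P$ be the benchmark bin yields divided by the bin uncertainties. In the Gaussian approximation,

$$
\phi=\frac{\vec s_D\cdot(\vec s_D+\vec s_P)}{|\vec s_D+\vec s_P|^2}\le\frac{|\vec s_D|}{|\vec s_D+\vec s_P|}.
$$

The right side is the expected limit divided by the one expected from decays alone. Decays are almost equally sensitive to $u$ and $c$ [4], so this is at most about the ratio of the $tuZ$ and $tcZ$ limits. The observed ratios are 0.48 and 0.55, and we take $\phi\le0.6$.

The results are given in Tables 2 and 3. For their last rows only the endpoints in $\phi$ need to be checked, because the denominator of Eq. (15) is concave and the right side of Eq. (16) is convex. The $F_1$ bound of Eq. (18) imposes two experimental limits together and is not a statistical combination.

**Table 2.** Upper bounds on the $tuZ$ couplings in units of $10^{-2}$, with all eight parameters free.

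| | $F_1$ (1.322 GeV) | $F_2$ (1.322 GeV) | $F_1$ (3.5 GeV) | $F_2$ (3.5 GeV) |
|:--|:-:|:-:|:-:|:-:|
| Ref. [2], as printed | 2.9 | 2.4 | 4.7 | 3.9 |
| Inputs of [2] in Eq. (7) | 3.36 | 2.78 | 5.47 | 4.52 |
| This work, any $\phi$ | **2.66** | **1.73** | **3.84** | **2.82** |
| This work, $\phi\le0.6$ | **2.66** | **1.23** | **3.84** | **1.38** |

**Table 3.** The corresponding bounds on the $tcZ$ couplings.

| | $F_1$ (1.322 GeV) | $F_2$ (1.322 GeV) | $F_1$ (3.5 GeV) | $F_2$ (3.5 GeV) |
|:--|:-:|:-:|:-:|:-:|
| Ref. [2], as printed | 3.4 | 2.8 | 5.5 | 4.5 |
| Inputs of [2] in Eq. (7) | 3.91 | 3.23 | 6.36 | 5.26 |
| This work, any $\phi$ | **3.32** | **2.43** | **4.78** | **3.95** |
| This work, $\phi\ge0.5$ | **2.94** | **2.43** | **4.78** | **3.95** |

The ranges printed in [2] refer to individual real and imaginary parts, whose maxima equal those of $F_i$. They are uniformly about 14% below what Eq. (7) gives for the same inputs, and we have not traced this difference. Our normalization gives ${\rm Br}=1.9\times10^{-3}$ for $f_1=(246\ {\rm GeV}/1\ {\rm TeV})^2$, in agreement with [14]. The second rows are therefore the like-for-like comparison, but the new bounds lie below both.

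The largest gain is for the tensor $tuZ$ couplings: a factor of 2.3 with the standard-model width and 3.3 with $\Gamma^t=3.5$ GeV. This bound also no longer needs a measured total width. For $\phi\le0.6$, Eq. (15) gives $F_2<2.0\times10^{-2}$ even as $\eta\to\infty$.

Real lepton cuts introduce some spin dependence. The ATLAS limits for the two chiralities differ by less than 10%, which suggests, but does not prove, that it is mild.

Its effect can be bounded as follows. At each kinematic point, the event weight is in general a Hermitian matrix in spin space. Suppose that its eigenvalues lie between $1-\delta$ and $1+\delta$ times a spin-independent reference weight. For any couplings, the weighted yield then lies between $1-\delta$ and $1+\delta$ times its reference value. Hence all our bounds remain valid after multiplication by $\sqrt{(1+\delta)/(1-\delta)}$, with $\phi$ defined by the reference weight. The same correction applies to [2].

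### 3.3. Extending the CMS fit

Under (A), every bin yield depends only on $F_1$, $F_2$ and $C$. Given any complex couplings, choose $\theta$ such that $C=F_1F_2\cos\theta$. The real point

$$
f_1^L=F_1\cos(\theta+\tfrac\pi4),\qquad f_1^R=F_1\sin(\theta+\tfrac\pi4),\qquad f_2^L=f_2^R=F_2/\sqrt2\tag{19}
$$

has the same three invariants, and hence the same likelihood. It belongs to the family fitted in [5].

Within Eq. (1), the profiled CMS limit on the quadrature sum of the tensor couplings is therefore a limit on $F_2$ for arbitrary phases and chiralities. Likewise, profiled limits $\ell_L$ and $\ell_R$ on the vector couplings imply $F_1^2\le\ell_L^2+\ell_R^2$. Assumption (B) is not needed for these statements.

The individual vector limits do not carry over unchanged. Take a constraint of the form (14) and put $\rho^2=c^2/[v(\alpha+\beta)]$, which is at most $\rho_D^2$ by the proof of Theorem 2. On the restricted family, after rescaling the couplings, it reads

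$$
z_L^2+z_R^2+z_2^2+\sqrt2\,\rho\,z_2(z_L+z_R)\le1 .
$$

Minimizing over $z_R$ and $z_2$ gives $z_L^2\le(1-\rho^2/2)/(1-\rho^2)$. With independent tensor couplings, the maximum is $1/(1-\rho^2)$. The restricted limit must thus be enlarged by exactly $(1-\rho^2/2)^{-1/2}$, a factor below 1.25.

### 3.4. Future prospects

Suppose that a future search reports decay and production limits separately. Let the single-coupling vector and tensor limits be $(a_D,b_D)$ from decay and $(a_P,b_P)$ from production, with fixed weights in each channel.

If $C\ge0$, the interference in the decay is non-negative and can be dropped. If $C\le0$, the same is true in production. In either case,

$$
\frac{F_1^2}{\max(a_D,a_P)^2}+\frac{F_2^2}{\max(b_D,b_P)^2}\le1 .\tag{20}
$$

The weaker of the two single-coupling limits is then valid with all eight parameters free.

When the channels are comparably sensitive, as for the tensor $tuZ$ couplings, this removes the factor of 1.85 in Eq. (7). The same gain from decays alone would need a branching-fraction limit 3.4 times smaller. For comparison, the High-Luminosity LHC scenario of [2] assumed a factor of 2.

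## 4. Summary

We have proved that the vector–tensor interference in $gq\to tZ$ is opposite in sign to that in $t\to qZ$ throughout phase space, and that its normalized size is below 0.643. This turns a tensor-only search into constraints on four independent complex couplings. With the standard-model width and no knowledge of the signal composition, we find

$$
tuZ:\ F_1\lesssim0.027,\ \ F_2\lesssim0.017;\qquad tcZ:\ F_1\lesssim0.033,\ \ F_2\lesssim0.024 .
$$

With the estimated composition, the tensor $tuZ$ bound becomes 0.012 and depends only weakly on the total width.

The theorems are exact at tree level. The numerical bounds also rest on (A) and (B), and do not include coupling-dependent QCD corrections or operators outside Eq. (1). We have not compared them numerically with the CMS intervals, which may be tighter, particularly for the vector couplings. Section 3.3 extends those intervals to the full complex parameter space.
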